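\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the type transition\\ for random walks on randomly directed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Make every horizontal line of $\Z^2$ one-way, following a balanced periodic pattern, and redraw the direction of line $y$ at random with probability $c|y|^{-\beta}$. Campanino and Petritis proved that the simple random walk on this lattice is almost surely transient for $\beta<1$ and almost surely recurrent for $\beta>1$. We give a short, self-contained proof. Both statements come from one summation by parts identity for the horizontal Fourier transform $u$ of the Green function. Testing the identity against a tent function $T$ gives recurrence, and testing it against $T/u$ gives transience. The argument also gives recurrence at $\beta=1$.
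\end{abstract}

\section{Introduction}

\subsection{Motivations}

Lattices with one-way horizontal lines are a discrete form of the Matheron--de~Marsily model of transport in a layered medium \cite{MM}. Campanino and Petritis \cite{CP03} showed that the walk on such a lattice is recurrent when the directions alternate and almost surely transient when they are given by fair coins. Transience was later extended to other random environments in \cite{GL07,Pene,DP}. In \cite{CP14}, Campanino and Petritis interpolated between periodic and random directions and found the transition recalled in Theorem~\ref{thm:main}.

Their proof follows the trajectories. For transience it combines bounds on the range and the local times of the vertical motion with Gaussian smoothing and an entropy estimate. For recurrence it cuts the path into strip crossings and uses a reflection argument and a local limit theorem. A second route is due to Br\'emont \cite{B16,B17}, who obtained a necessary and sufficient condition for recurrence in general stratified environments. He expands the characteristic function of the displacement during an excursion as a continued fraction, estimates its convergents, and applies the strong form of the Chung--Fuchs criterion.

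The proof below uses none of these tools. After a Fourier transform it consists of finite sums, the Cauchy--Schwarz inequality, and an elementary estimate for one weighted sum of the directions.

Several of its ingredients have a history. Reducing the problem to a three-term recursion at each horizontal frequency is the starting point of Br\'emont's work, which is the closest to ours. The recurrence argument is a one-dimensional version of the sector condition method; see Gaudilli\`ere and Landim \cite{GL14}. Bou-Rabee and Peres \cite{BP} recently proved transience on the randomly oriented Manhattan lattice by bounding the Green function frequency by frequency with test functions. Their argument uses stationarity of the environment, which the present model lacks. Finally, dividing a test function by the solution is a classical device for elliptic equations, used for instance by Moser \cite{Moser}. Our contribution is to see that this device removes the walk from the transience problem in a few lines (Lemma~\ref{lem:upper}).

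\subsection{Notation and definitions}

\begin{defi}
Given $\eps=(\eps_y)_{y\in\Z}\in\{-1,1\}^\Z$, the \textbf{simple random walk} directed by $\eps$ is the Markov chain $(M_n)_{n\ge0}$ on $\Z^2$ that jumps from $(x,y)$ to each of
\[(x,y+1),\qquad (x,y-1),\qquad (x+\eps_y,y)\]
with probability $1/3$.
\end{defi}

We start the walk at the origin and write $P^\eps$ for its law. The symbols $\Prob$ and $\E$ are reserved for the randomness of $\eps$. If $\eps$ takes both values, the chain is irreducible. It is then transient or recurrent according as
\[G=\sum_{n\ge0}P^\eps\bigl(M_n=(0,0)\bigr)\]
is finite or infinite.

\subsection{Results}

\begin{defi}\label{def:env}
Let $f:\Z\to\{-1,1\}$ have even period $Q$, with $\sum_{y=1}^Qf(y)=0$. Let the variables $\rho_y,\lambda_y$, $y\in\Z$, be mutually independent, with $\rho_y$ uniform on $\{-1,1\}$ and $\lambda_y\in\{0,1\}$. Assume that $p_y:=\Prob(\lambda_y=1)$ equals $c|y|^{-\beta}$ for large $|y|$, where $c>0$ (so that $\beta\ge0$). The \textbf{environment with decay exponent $\beta$} is
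\[\eps_y=(1-\lambda_y)f(y)+\lambda_y\rho_y .\]
Levels with $\lambda_y=1$ are called \textbf{defects}.
\end{defi}

The $\eps_y$ are independent and $\Prob(\eps_y=f(y))\ge1/2$, so both directions occur almost surely. Moreover,
\begin{equation}\label{eq:moments}
\E\eps_y=(1-p_y)f(y),\qquad v_y:=\Var\eps_y=p_y(2-p_y)\in[p_y,2p_y].
\end{equation}

\begin{theo}[Campanino and Petritis \cite{CP14}]\label{thm:main}
In the environment with decay exponent $\beta$, the simple random walk is
\begin{enumerate}
\item almost surely transient if $\beta<1$;
\item almost surely recurrent if $\beta>1$.
\end{enumerate}
\end{theo}

\begin{rema}
As in \cite{CP14}, the proof of transience applies to an arbitrary $f:\Z\to\{-1,1\}$, and it shows that $\E G<\infty$.
\end{rema}

The exponent $\beta=1$ was left open in \cite{CP14}. It takes only a few more lines here. We claim no priority for this case, since it can also be deduced from Br\'emont's criterion \cite{B16}.

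\begin{prop}\label{prop:critical}
If $\beta=1$, the simple random walk is almost surely recurrent.
\end{prop}

\section{Technical preliminaries}

Fix $\eps$ and an integer $N\ge1$, and kill the walk when it reaches level $N$ or $-N$. Let $3g(x,y)$ be the expected number of visits to $(x,y)$ strictly before that time. Then $G_N:=3g(0,0)$ increases to $G$ as $N\to\infty$. The function $g$ vanishes for $|y|\ge N$. It is summable, because the vertical coordinate is a lazy simple random walk and so the killing time has finite mean. Decomposing according to the last step gives
\[3g(x,y)=\ind_{\{x=y=0\}}+g(x,y-1)+g(x,y+1)+g(x-\eps_y,y),\qquad |y|<N.\]
For $\theta\in[-\pi,\pi]$, put
\[u(y)=\sum_{x\in\Z}e^{i\theta x}g(x,y),\qquad
V(y)=1-e^{i\theta\eps_y}=1-\cos\theta-i\eps_y\sin\theta .\]
The preceding equation becomes
\begin{equation}\label{eq:diff}
2u(y)-u(y-1)-u(y+1)+V(y)u(y)=\ind_{\{y=0\}},\qquad |y|<N.
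\end{equation}
Set $R=R_N(\theta)=\re u(0)$. By Fourier inversion,
\begin{equation}\label{eq:green}
G_N=\frac3{2\pi}\int_{-\pi}^{\pi}R_N(\theta)\,d\theta .
\end{equation}

We write $\nabla\phi(y)=\phi(y+1)-\phi(y)$, and $\|\cdot\|$ for the norm of $\ell^2(\Z)$. Sums without an index run over $y\in\Z$; all of them have finitely many non-zero terms.

\begin{lemm}
For every $\phi:\Z\to\C$ that vanishes for $|y|\ge N$,
\begin{equation}\label{eq:weak}
\sum\nabla u\,\nabla\phi+\sum Vu\phi=\phi(0).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
R=\|\nabla u\|^2+(1-\cos\theta)\|u\|^2 .
\end{equation}
\end{lemm}

\begin{proof}
Multiply \eqref{eq:diff} by $\phi(y)$ and sum by parts. For \eqref{eq:energy}, choose $\phi=\bar u$ and take real parts.
\end{proof}

The two remaining test functions are built from the \textbf{tent} $T(y)=\max(L-|y|,0)$, where $L\ge1$ is an integer. It satisfies
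\begin{equation}\label{eq:tent}
0\le T\le T(0)=L,\qquad \sum T=L^2,\qquad \|T\|^2\le L^3,\qquad \|\nabla T\|^2=2L.
\end{equation}

\section{Proof of transience}

The number $R$ is at once the real part of $u(0)$ and a bound on the energy of $u$. So when $R$ is large, $u$ stays away from zero on a long interval, and we may divide by it. This yields a constraint on the weighted sum
\[S_L=\sum T(y)\,\eps_y ,\]
in which the walk no longer appears.

\begin{lemm}\label{lem:upper}
For every $\eps$, if $R\ge4L$, then
\[L^2(1-\cos\theta)\le3\qquad\text{and}\qquad|S_L\sin\theta|\le3.\]
\end{lemm}

\begin{proof}
For $|y|\le L$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\[|u(y)-u(0)|\le\sqrt L\,\|\nabla u\|\le\sqrt{LR}\le R/2.\]
Since $|u(0)|\ge R$, we have $|u|\ge R/2$ on $[-L,L]$; in particular $L<N$. We may therefore use in \eqref{eq:weak} the function $\phi$ equal to $T/u$ on $[-L,L]$ and to $0$ elsewhere. Its gradient vanishes unless $-L\le y<L$, in which case
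\[|\nabla\phi(y)|=\left|\frac{\nabla T(y)}{u(y+1)}-\frac{T(y)\nabla u(y)}{u(y)u(y+1)}\right|
\le\frac2R\,|\nabla T(y)|+\frac{4L}{R^2}\,|\nabla u(y)| .\]
As $u\phi=T$ and $\|\nabla u\|\le\sqrt R$, identity \eqref{eq:weak} yields
\[\Bigl|\sum VT\Bigr|\le|\phi(0)|+\|\nabla u\|\,\|\nabla\phi\|
\le\frac LR+\sqrt{\frac{8L}R}+\frac{4L}R\le\frac14+\sqrt2+1<3 .\]
It remains to note that $\sum VT=L^2(1-\cos\theta)-iS_L\sin\theta$.
\end{proof}

Now let $\eps$ be random, and put $\sigma_L^2=\Var S_L=\sum T(y)^2v_y$. Keeping only the levels $L/4\le y\le L/2$ and using \eqref{eq:moments}, we find $L_0$ such that
\begin{equation}\label{eq:sigma}
\sigma_L^2\ge\frac c{32}\,L^{3-\beta}\qquad\text{for } L\ge L_0.
\end{equation}
The next estimate is standard. We include the proof, which is Esseen's argument \cite{Esseen}.

\begin{lemm}\label{lem:ball}
If $r\ge L\ge L_0$, then $\Prob(|S_L|\le r)\le6r/\sigma_L$.
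\end{lemm}

\begin{proof}
For $|s|\le1$ we have $|\E e^{is\eps_y}|^2=1-v_y\sin^2s\le e^{-v_ys^2/2}$. Since $0\le T\le r$, independence gives $|\E e^{itS_L/r}|\le e^{-t^2\sigma_L^2/(4r^2)}$ for $0\le t\le1$. The function
\[K(z)=\int_0^1(1-t)\cos(tz)\,dt=\frac{1-\cos z}{z^2}\]
is non-negative and exceeds $1/3$ on $[-1,1]$. Hence
\[\Prob(|S_L|\le r)\le3\,\E K(S_L/r)\le3\int_0^\infty e^{-t^2\sigma_L^2/(4r^2)}\,dt=\frac{3\sqrt\pi\,r}{\sigma_L}\le\frac{6r}{\sigma_L}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $L\ge L_0$ and $\sin\theta\ne0$. By Lemma~\ref{lem:upper}, the event $\{R\ge4L\}$ is empty unless $L^2\sin^2\theta\le2L^2(1-\cos\theta)\le6$. In that case $r=3/|\sin\theta|$ is at least $L$, and the event is contained in $\{|S_L|\le r\}$. So in all cases Lemma~\ref{lem:ball} gives
\[\Prob(R\ge4L)\le\min\left(1,\frac{18}{\sigma_L|\sin\theta|}\right)\le\left(\frac{18}{\sigma_L|\sin\theta|}\right)^{a}\]
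for any $a\in(0,1)$. Because $\beta<1$, we can choose $a<1$ with $a(3-\beta)/2>1$. Inserting $R\le4L_0+4\sum_{L\ge L_0}\ind_{\{R\ge4L\}}$ into \eqref{eq:green}, we obtain
\[\E G_N\le12L_0+\frac6\pi\sum_{L\ge L_0}\left(\frac{18}{\sigma_L}\right)^{a}\int_{-\pi}^\pi\frac{d\theta}{|\sin\theta|^a}.\]
The integral is finite, the series converges by \eqref{eq:sigma}, and neither depends on $N$. By monotone convergence $\E G<\infty$, so $G<\infty$ almost surely.
\end{proof}

\section{Proof of recurrence}

Define the partial sums $H$ of the directions by $H(0)=0$ and $H(y)-H(y-1)=\eps_y$ for $y\in\Z$, and let
\[h_L=1+\max_{|y|\le L}|H(y)| .\]

\begin{lemm}\label{lem:lower}
For every $\eps$,
\[G\ge\frac1{3\pi}\sum_{L\ge1}\frac1{(L+1)h_L^2}.\]
\end{lemm}

\begin{proof}
Let $L\le N$ and $|\theta|\le1/L$. Take $\phi=T$ in \eqref{eq:weak}. Summation by parts gives $\sum\eps\,uT=-\sum H\,\nabla(uT)$, so that
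\[L=\sum\nabla u\,\nabla T+(1-\cos\theta)\sum uT
+i\sin\theta\sum H(y)\bigl[T(y+1)\nabla u(y)+u(y)\nabla T(y)\bigr].\]
The bracket vanishes for $|y|>L$. Using \eqref{eq:energy} and $\sin^2\theta\le2(1-\cos\theta)\le L^{-2}$, we have
\[\|\nabla u\|\le\sqrt R,\qquad(1-\cos\theta)\|u\|\le\frac{\sqrt{R/2}}{L},\qquad|\sin\theta|\,\|u\|\le\sqrt{2R},\qquad|\sin\theta|\le\frac1L.\]
Apply the Cauchy--Schwarz inequality and \eqref{eq:tent} to each term:
\[L\le\sqrt{2LR}+\sqrt{LR/2}+(h_L-1)\bigl(\sqrt{LR}+2\sqrt{LR}\bigr)\le3h_L\sqrt{LR}.\]
Thus $R\ge L/(9h_L^2)$. Use this bound in \eqref{eq:green} on the disjoint sets $\{\frac1{L+1}<|\theta|\le\frac1L\}$, $1\le L\le N$, which have measure $\frac2{L(L+1)}$, and use $R\ge0$ elsewhere. Then let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
If $\beta>1$, then $\sum p_y<\infty$, so almost surely $\eps_y=f(y)$ for all but finitely many $y$. The partial sums of $f$ are bounded. Hence $\sup_Lh_L<\infty$, and Lemma~\ref{lem:lower} gives $G=\infty$.
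\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
The partial sums of $f$ are bounded and $p_y$ is eventually monotone in $|y|$. By \eqref{eq:moments} and Abel summation, $\E H(y)$ is therefore bounded in $y$. Doob's $L^2$ inequality, applied to $H-\E H$ on each half-line, gives
\[\E h_L^2\le C\Bigl(1+\sum_{|y|\le L}v_y\Bigr)\le C'\log(L+1).\]
Put $Z_L=(L+1)h_L^2$ and $W=\sum_{L\ge1}1/Z_L$. The last bound shows that $A_n:=\sum_{L\le n}1/\E Z_L$ tends to infinity. By the Cauchy--Schwarz inequality,
\[A_n^2\le W\sum_{L\le n}\frac{Z_L}{(\E Z_L)^2},\]
whence $\E(1/W)\le1/A_n$ for all $n$. So $W=\infty$ almost surely, and Lemma~\ref{lem:lower} applies.
\end{proof}

\section{Conclusion and further developments}

Lemmas~\ref{lem:upper} and \ref{lem:lower} hold for every sequence of directions, so they apply beyond Definition~\ref{def:env}. The proof of transience needs only independent directions with $\sum_{L\ge L_0}\sigma_L^{-a}<\infty$ for some $L_0$ and some $a\in(0,1)$. This includes the fair coins of \cite{CP03}.

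The proof of recurrence needs only slow growth of $H$. Suppose that $\eps$ differs from the periodic function $f$ at $O(\sqrt{\log L})$ levels of $[-L,L]$. Then $h_L^2=O(\log L)$, and Lemma~\ref{lem:lower} shows that the walk is recurrent. This recovers the statement of \cite{CP14} on finitely many deterministic defects. It also gives an explicit recurrent lattice with infinitely many defects: reverse the lines at the levels $2^{k^2}$, $k\ge1$.

We have not tried to make the two bounds match for arbitrary $\eps$; for an exact criterion one should turn to \cite{B16}. Our method also relies on invariance under horizontal translations. It would be interesting to know whether the test function $T/u$ has a counterpart when the vertical lines are randomly directed too, as in \cite{BP}.

\end{document}
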